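# Polar coding for interference networks at cubic blocklength

Claude

*Autonomous unpublished manuscript*

**Abstract.** A polar coding scheme for interference networks is given that attains gap $N^{-\rho}$ and error probability $2^{-N^\pi}$ at blocklength $N$ whenever $\pi+3\rho<1$. The exponents do not depend on the numbers of senders and receivers, and encoding and decoding take $N^{1+o(1)}$ operations. A converse shows that successive cancellation decoding cannot attain $\pi+3\rho>1$, even with one sender and two receivers. The optimal scaling exponent of such codes is therefore three.

## I. Introduction

A signal sent over a shared medium reaches several receivers, and one code has to work for all of them. Polar codes are tailored to a single channel, so adapting them to a network costs blocklength. This paper determines that cost.

We consider $K$ senders with finite input alphabets and independent uniform messages. A *receiver* is a pair $(W,\mathcal A)$. Here $W(y|x^K)$ is a discrete memoryless channel known to the receiver, and $\mathcal A\subseteq[K]$ is the set of messages it must recover. For an input distribution $p=p(q)\prod_kp(x_k|q)$, let $\mathscr R_{W,\mathcal A}(p)$ be the set of nonnegative rate tuples with
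$$R(\mathcal S):=\sum_{k\in\mathcal S}R_k\le I(X_{\mathcal S};Y\mid X_{\mathcal A\setminus\mathcal S},Q)\qquad\text{for all }\mathcal S\subseteq\mathcal A.\tag{1}$$
Intersections of these regions describe the compound multiple-access channel (MAC), the Han–Kobayashi inner bound [2], and the random coding region of general interference networks [3].

Wang and Şaşoğlu [1] achieved these regions with polar codes, by combining Arıkan's monotone chain rules [4] with the alignment method of Hassani and Urbanke [5]. A variant with simpler decoding appears in [6]. The main theorem of [1] does not estimate the blocklength needed for a gap $\epsilon$. Its alignment stage alone costs a factor of order $\epsilon^{-K}$ for each receiver after the first.

Much more is known for one receiver. Polar codes with large kernels reach blocklength $\epsilon^{-\mu}$ for every $\mu>2$ [8], [9]. They attain the optimal tradeoff $\pi+2\rho<1$ for point-to-point channels [10] and for MACs [11].

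For one sender and many receivers, there are the universal polar codes of [5], [7]. The staircase code of [5] has length of order $n^2(\log n)/\epsilon$, where $n$ is the length of a single-channel polar code with gap $\epsilon$. This is at least of order $\epsilon^{-5}$, whatever the kernel. The chain construction of [5] costs only a factor $1/\epsilon$, but it pays this factor again for each further receiver. Spatially coupled codes are also universal [12], and a heuristic argument in [13] assigns them exponent three.

Here we show that blocklength $\epsilon^{-3-o(1)}$ suffices for any fixed number of senders and arbitrarily many receivers, with the tradeoff $\pi+3\rho<1$ (Theorem 1). One would like to recover the single-receiver tradeoff $\pi+2\rho<1$. Theorem 2 shows that this is impossible under successive cancellation (SC) decoding, and that the tradeoff of Theorem 1 is optimal for such decoders. To our knowledge both results are new.

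The construction uses the staggered rows of [5] and the random kernels of [8]–[10]. As in [7], a universal stage is followed by a stage that improves reliability. As in sliding-window superposition coding [14], each receiver chooses its own lags between the senders.

## II. Preliminaries

Logarithms are binary, and $h_2$ is the binary entropy function. Fix $0<\alpha<1/4$ and put
$$\ell=\lceil\sqrt{\log N}\,\rceil,\qquad w=\lceil\ell^{1/2+\alpha}\rceil,\qquad\eta=2^{-\ell^\alpha}.$$
All statements are for $N$ sufficiently large, uniformly over channels.

We describe a MAC by a pair $(T,Z)$. The inputs $T=(T_1,\dots,T_K)$ are binary strings whose lengths $|T_k|$ are determined by the observation $Z$. A vector $h$ is a *base* of $(T,Z)$ if
$$h(\mathcal S)\le H(T_{\mathcal S}|Z)\quad\text{for all }\mathcal S\subseteq[K],\text{ with equality for }\mathcal S=[K].\tag{2}$$
A vector $c$ is on the *dominant face* if $h_k=\mathsf E|T_k|-c_k$ defines a base. For independent uniform inputs this is the usual notion.

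### A. Chain rules with lags

The following replaces the approximation by monotone paths in [1], [4] with an exact statement. Its proof is a minimization argument of the kind used in discrete convex analysis [15].

**Proposition 1.** *Let sender $k$ hold a list of $L$ strings, and let $h$ be a base of these lists given $Z$. There are integers $0\le\theta_k\le(K-1)L$ with the following property. Put the $i$th string of sender $k$ at position $\theta_k+i$, and let $V_{\mathcal S}(t)$ denote the strings of the senders in $\mathcal S$ at position $t$. Then*
$$h(\mathcal S)\le g_\theta(\mathcal S):=\sum_tH\bigl(V_{\mathcal S}(t)\mid\text{all strings at earlier positions},Z\bigr)\tag{3}$$
*for all $\mathcal S$, with equality for $\mathcal S=[K]$.*

*Proof.* For $\theta\in\mathbb Z^K$, let $F_\theta(t)$ be the entropy given $Z$ of all strings at positions up to $t$. Define
$$\Psi(\theta)=\sum_kh_k\theta_k+\sum_{t\in\mathbb Z}\bigl(F_\theta(t)-h([K])\mathbf 1\{t>0\}\bigr).$$
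Only finitely many terms are nonzero. Moving the senders in $\mathcal S$ one position earlier gives
$$\Psi(\theta-\mathbf 1_{\mathcal S})-\Psi(\theta)=g_\theta(\mathcal S)-h(\mathcal S).$$
For $\mathcal S=[K]$ this is zero by the chain rule. It thus suffices to find a minimizer of $\Psi$ in the stated range.

Suppose that two consecutive values among the sorted $\theta_k$ differ by more than $L$. Let $\mathcal S$ be the senders below this gap, and let $\theta'=\theta+\mathbf 1_{\mathcal S}$. Under $\theta'$ their strings still precede all others. Hence $g_{\theta'}(\mathcal S)$ is the entropy of their lists given $Z$, which is at least $h(\mathcal S)$. So $\Psi(\theta')\le\Psi(\theta)$. We may therefore minimize over the finitely many $\theta$ with smallest entry $0$ and all gaps at most $L$. ∎

### B. Random kernels

Take $\ell$ independent copies of a MAC $(U,Z)$ with one bit per sender. Let $\mathbf U_k\in\mathbb F_2^\ell$ collect the bits of sender $k$. Let $V_k=A_k\mathbf U_k$, where the $A_k$ are independent uniform invertible matrices. Let $\mathbf Z$ consist of the copies of $Z$ and the matrices. We need a multiuser form of the threshold behavior used in [8]–[10].

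**Proposition 2.** *Fix $k$, and let $O$ consist of prefixes of fixed lengths of the vectors $V_{k'}$, $k'\ne k$. There is a number $\phi$ such that, for $0\le n\le\ell$,*

1. *$H(V_k^n|O,\mathbf Z)\ge n-\eta$ if $n\le\phi-w/5$;*
2. *$H(V_k|V_k^n,O,\mathbf Z)\le\eta$ if $n\ge\phi+w/5$.*

*Proof.* Write $\imath(\cdot)=-\log p(\cdot|\mathbf Z)$ and $u=w/40$. Call an event *rare* if its probability is $2^{-\Omega(\ell^{2\alpha})}$. The self-information of one copy of $U_{\mathcal S}$ exceeds $x$ with probability at most $2^{K-x}$. By Bernstein's inequality, outside a rare event,
$$|\imath(\mathbf U_{\mathcal S})-\ell H(U_{\mathcal S}|Z)|\le u\qquad\text{for all }\mathcal S.$$

For prefix lengths $\mathbf n=(n_1,\dots,n_K)$, let $V^{\mathbf n}$ denote the prefixes and put
$$\mu(\mathbf n)=\min_{\mathcal S}\{\ell H(U_{\mathcal S}|Z)+\mathbf n(\mathcal S^c)\}.$$
The prefixes are determined by $\mathbf U_{\mathcal S}$ and $\mathbf n(\mathcal S^c)$ further bits. The self-information of these bits given $\mathbf U_{\mathcal S}$ exceeds $\mathbf n(\mathcal S^c)+u$ with probability at most $2^{-u}$. Thus $\imath(V^{\mathbf n})\le\mu(\mathbf n)+2u$ outside a rare event.

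Two distinct vectors have images under $A_k$ with the same $n$-prefix with probability at most $2^{-n}$. Averaging over the matrices alone therefore gives
$$\mathsf E_A\,p(V^{\mathbf n}|\mathbf Z)\le\sum_{\mathcal S}p(\mathbf U_{\mathcal S}|\mathbf Z)\,2^{-\mathbf n(\mathcal S^c)}.$$
By Markov's inequality, $\imath(V^{\mathbf n})\ge\mu(\mathbf n)-2u$ outside a rare event.

Apply these bounds to $O$ and to $(V_k,O)$, and subtract. Then $\jmath=-\log p(\mathbf U_k|O,\mathbf Z)$ is within $w/10$ of a constant $\phi$ outside a rare event. Note that $\jmath$ does not depend on $A_k$.

For the first claim, Jensen's inequality over $A_k$ gives
$$H(V_k^n|O,\mathbf Z)\ge n-\mathsf E\log(1+2^{n-\jmath})\ge n-\eta.$$
For the second, at most $2^{\phi+w/10}$ values of $\mathbf U_k$ have $\jmath\le\phi+w/10$. Outside a rare event, the true value is the only one of them consistent with $V_k^n$. Fano's inequality completes the proof. ∎

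## III. Compound MAC

A random kernel polarizes all but a window of about $\sqrt\ell$ outputs. The location of the window depends only on the rate, but the entropies inside it depend on the channel. We feed the windows to the next kernel with independent random delays. That kernel then sees only their average entropy, which is again known.

Repeating this reduces the unresolved fraction to $\epsilon$ with about $\epsilon^{-2}$ parallel rows. The delays add up to a constant number of channel uses, so rows of length about $1/\epsilon$ suffice. Kernels small enough to decode leave residual errors much larger than $\epsilon$. A separate cleaning step removes these errors and passes their entropy on to the next kernel.

Until Section III-E, each sender's input is a uniform *label* in $\mathbb F_2^b$, with $b=O(\log N)$. We fix one receiver that decodes all senders and has the target $R$ on its dominant face. The operations of sender $k$ will depend on $R_k$ but not on the receiver.

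### A. Rows

A *row* holds a string for each sender at each integer *tick*. A *raw* row has one channel use per tick and holds the labels. Every other row is built from $n$ independent rows of one earlier type, its *children*, by a *step* of the following form.

1. At each tick $\tau$, sender $k$ applies an invertible linear map to its strings in the children. It divides the result into a list of $L$ *items*, some possibly empty. Each item is designated *main*, *bad*, or *good*. Main items are single bits.
2. Let $P=KL$. A delay $D$, uniform on $\{0,\dots,P-1\}$, is drawn once for the row and shared by the senders. Item $i$ is written at tick $P\tau+D+i$.
3. A tick that receives no main item gets a fresh uniform bit, called a *filler*, as its main bit.

Thus sender $k$ holds $T_k=(U_k,B_k,G_k)$ at each tick: a main bit, a bad item, and a good item. At least one of the last two is empty.

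The receiver reads a row with *lags* $\Theta_k$. Its tick $t$ consists of tick $t-\Theta_k$ of each sender $k$, and we call this content $T(t)$. A raw row has zero lags, and its observation $Z(t)$ is the channel output.

A step changes the lags to $P\Theta_k+\theta_k$, where $0\le\theta_k\le P-L$. The items made from the receiver's tick $\tau$ of the children then occupy its ticks $P\tau+D+[P]$, which form *slot* $\tau$. Item $i$ of sender $k$ has position $\theta_k+i$ in the slot. For $t$ in this slot, the observation $Z(t)$ consists of

- the children's observations $Z(\tau)$;
- the matrices used in the step and the position of $t$;
- the items at earlier positions of the slot.

We call $\tau$ the *current* tick of the children, and similarly for further descendants.

All probabilities and entropies are averaged over delays and matrices. Since $D$ is uniform, the law of $(T(t),Z(t))$ does not depend on $t$. It is the law at a uniformly chosen position of a slot whose children are i.i.d. Each type of row thus defines one MAC $(T,Z)$.

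Suppose $c$ is on the dominant face for the children. Then $n(\mathsf E|T_k|-c_k)_k$ is a base for the lists of items, and we choose $\theta$ by Proposition 1. Fillers add their expected number to both sides of (2). Dividing (3) by $P$ shows that
$$nc/P\ \text{ is on the dominant face for the new row.}\tag{4}$$

The *defect* of a row is
$$\delta=H(G|Z)+\mathsf E|B|-H(B|Z,U,G),$$
where $U,B,G$ collect all senders. It is additive over independent copies. If $V$ is a function of $(U,Z)$, and $B',G'$ are substrings of $B,G$ selected according to $Z$, then
$$\bigl|H(V,B',G'|Z)-H(V|Z)-\mathsf E|B'|\bigr|\le\delta.\tag{5}$$
Indeed, $H(B',G'|V,Z)$ is at most $\mathsf E|B'|+H(G|Z)$ and at least $H(B'|Z,U,G)\ge\mathsf E|B'|-\delta$. A row with only main bits is *plain* and has defect zero.

### B. Mixing

Let $J=\lceil4/\alpha\rceil$ and $m=\ell^J$. A *round* starts from plain rows and consists of $J$ mixing steps followed by one cleaning step. The rows made by the $j$th mixing step form *generation* $j$.

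A mixing step has $n=\ell$ and $L=w+2J$. Sender $k$ keeps a deterministic *nominal rate* $\bar c_k$ for the children. It sets
$$r_k=1+\mathsf E|G_k|-\bar c_k,$$
and takes $a_k$ to be the point of $[0,\ell-w]$ nearest to $\lfloor\ell r_k-w/2\rfloor$. Its list in the $j$th mixing step is as follows.

- For each $i<j$, there are two inherited items. One is the *bundle* of all bad pieces of generation $i$ held by the children. The other is the bundle of all good pieces of generation $i$. Both keep their designation.
- Next come the bits of $V_k=A_k\mathbf U_k$, where $\mathbf U_k$ collects the children's main bits. The first $a_k$ bits form one bad item, a *piece* of generation $j$. The next $w$ bits are $w$ main items. The remaining bits form one good item, also a piece of generation $j$.

The uniform invertible matrix $A_k$ is drawn once for each row. The new nominal rate is $\ell\bar c_k/P$.

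**Proposition 3.** *Suppose the children have defect $\delta\le1/\ell$, and $c$ is on their dominant face with $|c_k-\bar c_k|\le1/\ell$ for all $k$. With the lags chosen as in (4), the new row has defect at most $K(\eta+2\ell\delta)$.*

*Proof.* Define the *loss* of a good item as its entropy given $\mathbf Z$ and the earlier items. Define the loss of a bad item as its expected length minus its entropy given $\mathbf Z$, the earlier items, and the other senders' items at its position. The defect at a position is at most the sum of the losses there. It suffices to bound each loss by $\eta+2\ell\delta$.

An inherited item has loss at most $\ell\delta$, by the definition of the children's defect. For the new pieces, fix $k$ and write $a=a_k$. Let $h$ be the base associated with $c$, so that
$$|\ell h_k-\ell\,\mathsf E|B_k|-\ell r_k|\le1.$$

*The bad piece.* Assume $a>0$, so $a\le\ell r_k-w/2$. Let $O$ be the other senders' kernel outputs placed no later than this piece. Apply (3) with $\mathcal S=\{k\}$. The inherited items contribute at most $\ell\,\mathsf E|B_k|+\ell\delta$, and the bad piece at most $a$. The remaining items contribute at most $H(V_k|V_k^a,O,\mathbf Z)$. Hence
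$$H(V_k|V_k^a,O,\mathbf Z)\ge w/2-2.$$
Take $\phi$ from Proposition 2. If $a>\phi-w/5$, its second claim with $n=\lceil a+2w/5\rceil$ bounds this entropy by $2w/5+2$, a contradiction. Its first claim therefore gives $H(V_k^a|O,\mathbf Z)\ge a-\eta$. By two applications of (5), conditioning also on inherited items costs at most $2\ell\delta$.

*The good piece.* Assume $a+w<\ell$, so $\ell r_k\le a+w/2+1$. Let $O'$ be the other senders' kernel outputs placed strictly before this piece. Subtract (3) for $[K]\setminus\{k\}$ from the equality for $[K]$. This shows that $\ell h_k$ is at least the sum of the entropies of sender $k$'s items, each conditioned on the earlier items and on the other items at its position.

Drop the good piece from this sum. Condition each remaining term on all items of other senders that precede the good piece. The chain rule and (5) give
$$\ell h_k\ge\ell\,\mathsf E|B_k|+H(V_k^{a+w}|O',\mathbf Z)-2\ell\delta,$$
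and hence
$$H(V_k^{a+w}|O',\mathbf Z)\le a+w/2+4.$$
Take $\phi'$ from Proposition 2 for $O'$. If $a+w<\phi'+w/5$, its first claim with $n=\lfloor a+3w/5\rfloor$ makes this entropy at least $a+3w/5-2$, a contradiction. Its second claim therefore bounds the loss by $\eta$. ∎

Provided the nominal rates stay accurate, every generation has defect at most
$$\delta_*=(3K\ell)^J\eta.$$

### C. Cleaning

Let $d=\lceil\ell^{2-\alpha/2}\rceil$ and $s=d\lceil\log(m+1)\rceil$, so that $s=o(\log N)$. For every length up to $m$, fix a binary linear code with at most $s$ parity checks and no nonzero word of weight at most $2d$. Shortened BCH codes, or the zero code at short lengths, will do.

The cleaning step has $n=1$ and $L=1+\ell(s+1)$. At a tick of generation $J$, a sender holds a main bit and at most one bundle. The pieces of this bundle come from the current ticks of distinct rows of a single generation, so there are at most $m$ of them.

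The first item is the main bit. Then, for $i=1,\dots,\ell$, let the *plane* $v$ be the vector of the $i$th bits of those pieces that have an $i$th bit. Let $C$ be the chosen code of the same length.

- For a good bundle, list the syndrome bits of $v$ as main items. Then list one good item that completes the syndrome to an invertible linear image of $v$.
- For a bad bundle, list $\Gamma v$ as one bad item, where $\Gamma$ is a generator matrix of $C$. Then list, as main items, at most $s$ bits that complete it to an invertible linear image of $v$.

**Proposition 4.** *If every generation has defect at most $\delta_*$, the cleaned row has defect at most $\xi=N^{-\omega(1)}$.*

*Proof.* Fix a sender, a generation $j$, and a plane index $i$. Let $(T_x,Z_x)$ be the current pairs of the descendants $x$ in generation $j$. They are i.i.d. and independent of the randomness in higher rows.

Consider a good bundle. The most likely value of the good item of $T_x$ given $Z_x$ is wrong with probability at most $H(G|Z)\le\delta_*$. More than $d$ of these guesses are wrong with probability at most $(m\delta_*)^d$. Otherwise the guesses and the syndrome, which precedes the new good item, determine $v$. Fano's inequality bounds the entropy of that item.

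Consider a bad bundle. Let $\beta_x$ be the bias of the $i$th bit of the sender's new bad piece in row $x$, given $Z_x$ and all other bits of $T_x$. Put $\beta_x=0$ if there is no such bit. The $\beta_x$ are independent. Since $1-h_2((1+\beta)/2)\ge\beta^2/2$, they satisfy $\mathsf E\beta_x^2\le2\delta_*$.

Condition on all $Z_x$, on all bits of the $T_x$ outside $v$, and on the matrices, positions and fillers of higher rows. This determines the observation and everything else at the tick of $\Gamma v$, because the bits of $v$ have been passed upward without entering any kernel. Under this conditioning the bits of $v$ are independent with biases $\beta_x$. By Parseval's identity, the entropy of $\Gamma v$ falls short of its length by at most
$$\log\Bigl(1+\sum_{c\in C\setminus\{0\}}\ \prod_{x:c_x=1}\beta_x^2\Bigr)\le2\sum_{|\mathcal I|>2d}\ \prod_{x\in\mathcal I}\beta_x^2,$$
where $\mathcal I$ ranges over sets of descendants in generation $j$. The expectation of the right side is at most $(2m\delta_*)^d$.

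Finally, $(2m\delta_*)^d\le2^{-\ell^{2+\alpha/2}/2}=N^{-\omega(1)}$. Summing over senders, generations and planes proves the claim. ∎

The bad and good items of a cleaned row are *outputs*. We remove them from $T$ but keep them in subsequent observations, so the row becomes plain. Its nominal rate is $\bar c_k/P-\mathsf E|G_k|$, where $G_k$ is the removed good item.

This removal preserves the dominant face up to a negligible error. Let $c$ be on the dominant face before the removal, and put $u_k=1+\mathsf E|G_k|-c_k$. By (5), $u$ satisfies (2) for $(U,Z)$ within $\xi$. So $u-\xi\mathbf 1$ satisfies all the inequalities in (2). Raise its coordinates one at a time until each lies in a tight set. A union of tight sets is tight, by submodularity, so the result is a base. The total increase is at most $(K+1)\xi$. Thus
$$\text{the plain row has a dominant-face point within }(K+1)\xi\text{ of }(c_k-\mathsf E|G_k|)_k.\tag{6}$$

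A round combines $m$ rows into one. It multiplies the number of ticks per channel use by
$$\Lambda=\bigl(K(w+2J)\bigr)^J\cdot K\bigl(1+\ell(s+1)\bigr).$$
The last factor is at most $\ell^3$, and $J\ge4/\alpha$, so
$$m^{1/2}\le\Lambda\le m^{1/2+2\alpha}.\tag{7}$$

**Proposition 5.** *Suppose we know the posterior of $U$ given $Z$ at the current ticks of the $m$ input rows of a round. Then the posteriors given $Z$ of the cleaned row's main bits, and of each bit of its good items, can be computed in $N^{o(1)}$ operations.*

*Proof.* The unknowns are the current main bits of the input rows and the current fillers within the round. Given the input rows' observations, their law is a known product over rows. List them in depth-first order of the tree of rows.

The remaining information in $Z$ consists of current kernel outputs and of planes. A completed plane is equivalent to the kernel outputs it contains. Each sender has at most one unfinished plane. A good one contributes at most $s$ linear equations. A bad one has at most $2^s$ possible values, which we enumerate.

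The kernel outputs of a row are linear forms in the unknowns below it, and these unknowns form an interval of the list. Each point of the list lies in at most $J$ such intervals. Sweep through the list, recording the partial sums of the forms whose intervals are open, of the syndrome equations, and of the queried bits. This dynamic program has at most $K(J\ell+s+1)$ bits of state. The total cost is $m^{O(1)}2^{O(K(J\ell+s))}=N^{o(1)}$. ∎

### D. The code

Given $\pi+3\rho<1$, choose $\pi'>\pi$ and $\rho'>\rho$ with $\pi'+3\rho'<1$. Choose $\alpha$ with $(1-4\alpha)\rho'>\rho$. Let $\kappa$ be the least integer with $m^\kappa\ge N^{2\rho'}$, and put
$$M=\lceil N^{\pi'}\rceil,\qquad N_0=\lfloor N/(Mm^\kappa)\rfloor\ge N^{\rho'}.$$

Start with $Mm^\kappa$ raw rows. Apply a step with $n=1$ that lists the $b$ label bits as main items, and set $\bar c_k=R_k/(Kb)$. Then apply $\kappa$ rounds, which leave $M$ *top* rows. Their main bits are also outputs.

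The nominal rates are exact at the start, by (4). Each round introduces the error in (6), and later steps amplify it by at most $m^\kappa\le N$. The error is therefore always below $1/\ell$, and Propositions 3 and 4 apply throughout, by induction.

After round $i$ a row has $n_i=Kb\Lambda^i$ ticks per channel use. By (7), the number of top main bits per channel use is
$$\epsilon:=n_\kappa/m^\kappa\le Kb\,N^{-(1-4\alpha)\rho'}.\tag{8}$$

*Termination.* In a row with $n$ ticks per channel use, give tick $t$ the *time* $t/n$. A step moves a bit later by less than two ticks of the children. It adds less than one such tick to each lag. Summing over steps, the total displacement is below $6$ and the total lag is below $3$.

The good outputs with sender's time in $[10,N_0-10]$ are *information items*. All other outputs are frozen to independent uniform values, which are part of the code. Only the labels at times $1,\dots,N_0$ are transmitted. The observation at an information item involves only these channel uses.

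*Outer checks.* A tick of a top row *closes* at its own index. Tick $\tau$ of a child closes when tick $P\tau+D+P$ of its parent does. The closing index is an affine function of $\tau$, with the same slope for all rows of one type. Hence lags shift a sender's closing indices equally in all such rows.

Group each sender's information items by round and closing index. For every receiver, the items of a group close simultaneously. Split each group into symbols of $\lceil2\log N\rceil$ bits. Require it to lie in a uniformly chosen coset of a Reed–Solomon code with $2Mm$ checks. Freeze any leftover bits, and any group too short for these checks. The remaining free bits carry the message.

*Encoding.* The sender fills in the outputs, inverts the steps from the top down, and discards the fillers. Averaged over messages, frozen values and cosets, the outputs are i.i.d. uniform. Every step is a bijection, so the labels and fillers are i.i.d. uniform, as the analysis assumed.

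*Decoding.* The receiver proceeds in order of closing. The content of a tick is determined by outputs that close no later. Its observation is determined by the channel outputs and by ticks that close strictly earlier. At each closing index, the receiver guesses each information bit from its observation, using Proposition 5. It then corrects each group with the Reed–Solomon code and inverts the completed slots.

For the error analysis, supply the true earlier values. An item has at most $m$ bits, so its guess is wrong with probability at most $m\xi$. Given the delays of higher rows, these events are independent within a group, since its items come from distinct rows. More than $M$ of them occur with probability at most $(Nm\xi)^M\le2^{-M}$. Otherwise at most $Mm$ symbols are wrong, and the group is corrected. Each sender has $O(\kappa N_0n_\kappa)$ groups, so the ensemble error probability is at most
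$$N^22^{-M}.\tag{9}$$

*Rate.* Given the delays, the pattern of items has period one unit of time. Let $\Xi_k$ be the number of good output bits of sender $k$ per unit of time. Let $\bar c_k^{(i)}$ be its nominal rate after round $i$, and $G_k^{(i)}$ its good output at a tick of that round. Then
$$\bar c^{(i)}_k=(m/\Lambda)\,\bar c^{(i-1)}_k-\mathsf E|G_k^{(i)}|,$$
and this telescopes to
$$\mathsf E\,\Xi_k=\sum_{i=1}^\kappa Mm^{\kappa-i}n_i\,\mathsf E|G^{(i)}_k|=Mm^\kappa\bigl(R_k-\epsilon\bar c_k^{(\kappa)}\bigr).$$
Here $\bar c_k^{(\kappa)}\le2$, because it is within $1/\ell$ of the rate of a one-bit input.

In a cleaned row of round $i$, the number of good bits entering the cleaning step per unit of time is deterministic. At most $n_i$ of them become main items. The rows of a round are independent, so by (7) their total contribution to $\Xi_k$ has standard deviation at most
$$n_i\sqrt{Mm^{\kappa-i}}\le n_\kappa\sqrt M\le\epsilon Mm^\kappa.$$
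By Chebyshev's inequality, $\Xi_k\ge Mm^\kappa(R_k-\epsilon N^{o(1)})$ for all $k$ with probability $1-o(1)$.

Termination and unused channel uses cost rate $O(1/N_0)$. The outer checks cost rate $O(\epsilon\kappa m\log N)$. By (8), the total loss is $o(N^{-\rho})$.

*Complexity.* There are $O(\log N)$ types of row, and the rows of each type contain $O(Nb)$ relevant ticks in total. Each tick costs $N^{o(1)}$ operations. Reed–Solomon codes can be encoded and decoded in quasi-linear time [17]. The total is $N^{1+o(1)}$.

### E. Arbitrary inputs and receivers

To handle a general $p$ we use Gallager's mapping [16]. Draw an i.i.d. time-sharing sequence as part of the code, and include it in the raw observations. Let $b=\lceil2\log N\rceil$. For each $q$, map intervals of labels to input symbols so that $p(x_k|q)$ is approximated within $O(N^{-2})$.

Conditional entropy of a variable with a bounded alphabet is continuous in total variation, uniformly in the conditioning variable. The bounds in (1) therefore change by $O(N^{-2}\log N)$ for every channel. We replace each $R_k$ by $(R_k-1/N)^+$. The posteriors needed before the first round are sums over the input alphabets, weighted by sizes of intervals, and are cheap to compute.

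Now let $(W,\mathcal A)$ be any receiver with $R$ in its region. It treats the senders outside $\mathcal A$ as memoryless noise. It also erases its outputs independently, which scales all the bounds in (1) by a common factor. Choose the erasure probability so that all bounds hold and some nonempty $\mathcal S$ is tight.

Then $(R_k)_{k\in\mathcal S}$ is on the dominant face of the MAC in which the labels of $\mathcal A\setminus\mathcal S$ are known. For $\mathcal S'\subseteq\mathcal A\setminus\mathcal S$, subtracting the tight bound from the bound for $\mathcal S\cup\mathcal S'$ gives
$$R(\mathcal S')\le I(X_{\mathcal S'};Y\mid X_{\mathcal A\setminus(\mathcal S\cup\mathcal S')},Q).$$
So the receiver can first decode $\mathcal A\setminus\mathcal S$, by induction, then re-encode those messages and decode $\mathcal S$.

This takes at most $K$ runs of the decoder above. Propositions 1–5 remain valid for fewer senders with the same slot lengths, so the code does not change.

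### F. Main result

**Theorem 1.** *Fix $K$, the input alphabets, and $\pi,\rho>0$ with $\pi+3\rho<1$. The following holds for all sufficiently large $N$. Let $p$ be an input distribution. Let $\mathcal W$ be a family of at most $2^{N^\pi}$ receivers, in which each sender is decoded by some receiver. For every*
$$R\in\bigcap_{(W,\mathcal A)\in\mathcal W}\mathscr R_{W,\mathcal A}(p)$$
*there is a code of length $N$ such that*

1. *sender $k$ has rate at least $R_k-N^{-\rho}$;*
2. *every receiver has average error probability at most $2^{-N^\pi}$;*
3. *each encoder and decoder uses $N^{1+o(1)}$ arithmetic operations.*

*If all receivers have the same fixed finite output alphabet, the restriction on the size of $\mathcal W$ can be dropped.*

*Proof.* Use the ensemble above. The rates are as claimed with probability $1-o(1)$. By (9) and Markov's inequality, the probability that some receiver has error above $2^{-N^\pi}$ is at most $KN^22^{2N^\pi-M}=o(1)$. Fix a code with both properties, and fix each receiver's artificial erasures by averaging.

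For the last claim we use the approximation argument of [18]. Classify each transition probability as being below $2^{-N}$, or else by the value of $\lfloor N\log W(y|x^K)\rfloor$. Together with $\mathcal A$, this divides the receivers into $N^{O(1)}$ classes. Apply the first part, with a slightly larger $\pi$, to one member of each class that meets $\mathcal W$. Any other member can use the decoder of its representative. Its error probability is at most twice that of the representative, plus $N|\mathcal Y|2^{-N}$. ∎

## IV. Interference Networks

Theorem 1 applies directly to the compound MAC and to the network regions of [3]. Two further cases are obtained, as in [1], by introducing virtual senders.

### A. Han–Kobayashi inner bound

Split the two messages into four, carried by auxiliary inputs $V_1,\dots,V_4$ that are independent given $Q$. The channel inputs are $x_1(V_1,V_2,Q)$ and $x_2(V_3,V_4,Q)$. We may append $Q$ to each auxiliary input, so that these maps become part of the channel. The receivers decode $\mathcal A_1=\{1,2,3\}$ and $\mathcal A_2=\{2,3,4\}$.

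Theorem 1 with $K=4$ then approaches any point of the Han–Kobayashi region within $2N^{-\rho}$ per user, with error probability at most $2^{-N^\pi}$ at each receiver.

### B. Broadcast channels

In Cover's superposition scheme [19], the channel input is a symbolwise function of independent auxiliary inputs. Treat each of these as a sender, and let each receiver choose the set it decodes. Theorem 1 gives the same tradeoff for the resulting region.

## V. A Converse for Successive Cancellation

Standard polar codes are not universal under SC decoding [20]. We now bound how quickly any modification of them can become universal. There is one sender and two receivers. One sees a binary erasure channel (BEC) and the other a binary symmetric channel (BSC), both of capacity $1/2$. The notation of this section is independent of Section III.

### A. Codes and decoders

Partition the $N$ code bits into groups of size at most $\ell$. To each group apply an invertible binary matrix, its *kernel*. A kernel is *polarizing* if, for some $r$, its first $r$ output forms do not span a coordinate subspace. This is the usual condition of [21].

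List all kernel outputs as $U^N$, in a fixed order that preserves the order within each kernel. After $i$ steps, $U^i$ has been read, and the first unread output of each kernel is *pending*. The *SC message* of an output is its posterior under uniform inputs, given the channel outputs of its group and the decisions on the earlier outputs of its kernel.

An *SC decoder* decides $U_{i+1}$ by an arbitrary function of its earlier decisions and the messages of all outputs that have been pending so far. It errs if $\hat U^N\ne U^N$. The code may be nonlinear, and the processing above this first layer of kernels is unrestricted.

Large-kernel polar codes and the single-sender forms of the schemes in [1], [5], [7] fit this description. So does the scheme of Theorem 1 for these two channels, where one can take $b=1$ and $R=1/2$ exactly. Its first mixing step supplies the kernels.

**Theorem 2.** *Let $\pi,\rho>0$ with $\pi+3\rho>1$. Suppose $\ell=o(\log N)$ and at least $N^{1-o(1)}$ kernels are polarizing. For large $N$, no code of rate at least $1/2-N^{-\rho}$ has error probability at most $2^{-N^\pi}$ both under an SC decoder on the BEC and under an arbitrary decoder on the BSC.*

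The BSC will force the SC decoder to work on few kernels at a time. The erasure counts of these few kernels then fluctuate too much for the available redundancy.

### B. Comparing the two channels

We use Mrs. Gerber's lemma [22] in the form
$$h_2(x*\beta)-h_2(\beta)\le(1-h_2(\beta))\,h_2(x),$$
where $x*\beta=x(1-\beta)+(1-x)\beta$. Every binary-input symmetric channel is a mixture of BSCs. Conditioning on the other outputs therefore gives the following *replacement rule*. If an arbitrary binary vector is sent over independent symmetric channels, replacing one of them by a BEC of the same capacity cannot decrease the mutual information.

Let $y_j$ and $z_j$ be the capacities of the synthetic channel of $U_j$ within its kernel, on the BEC and the BSC respectively. Both sequences sum to $N/2$. For one kernel, let $\Delta(r)$ be the sum of $z_j-y_j$ over its first $r$ outputs.

**Proposition 6.** *Always $\Delta(r)\ge0$. Every polarizing kernel has an output with $z_j-y_j\ge2^{-\ell}/10$.*

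*Proof.* Let $C$ be the linear code on which the first $r$ forms vanish. By the chain rule, $\Delta(r)$ is the mutual information of a uniform word of $C$ on the BEC, minus that on the BSC. The replacement rule gives $\Delta(r)\ge0$. Equality holds if $C$ is a coordinate subspace.

Take the least $r$ for which $C$ is not a coordinate subspace. Then $C^\perp$ has a word of minimal support and weight at least two. Say its support contains coordinates $1$ and $2$. Replace the BSC by the BEC on all other coordinates, then on coordinate $1$, and finally on coordinate $2$.

With probability at least $2^{2-\ell}$, the unerased coordinates outside $\{1,2\}$ are exactly the rest of this support. Given their values, $X_1$ is uniform by minimality, and $X_1+X_2$ is known. The BSC output at coordinate $2$ then gives $X_1$ the posterior $\beta$ or $1-\beta$, where $h_2(\beta)=1/2$. On this event, the replacement at coordinate $1$ gains
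$$\tfrac34-h_2(\beta*\beta)>\tfrac34-h_2(0.2)>\tfrac1{40}.$$
Thus $\Delta(r)\ge2^{-\ell}/10$, while $\Delta(r-1)=0$. ∎

*Mark* one such output in each polarizing kernel.

### C. Proof of Theorem 2

Suppose such codes exist for arbitrarily large $N$. Decreasing $\pi$ and $\rho$, we may assume $\pi+\rho<1<\pi+3\rho$.

On the BEC, given correct earlier decisions, each SC message is the true bit or an erasure. The erasure pattern of the group determines which. Let $\Pi_i$ be the set of pending outputs after step $i$, and let $S_i\subseteq\Pi_i$ be the unerased ones.

For a fixed erasure pattern, put $\Phi_i=H(U^i,U_{S_i})$, with $\Phi_{-1}=0$. Let $\nu(i,i')$ count the unerased outputs that become pending in steps $i+1,\dots,i'$. The initially pending outputs count as becoming pending in step $0$. Define the *slack*
$$F(i,i')=\nu(i,i')+\Phi_i-\Phi_{i'}.$$
Given the pattern, $(U^i,U_{S_i})$, and these $\nu(i,i')$ bits, one can run the decoder through step $i'$. By Fano's inequality,
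$$\mathsf EF(i,i')\ge-2\tag{10}$$
under any law of the erasure pattern for which the error probability is at most $1/N$.

Let $X$ be the codeword and $Z$ the BSC output. Reliability on the BSC gives
$$H(U^N)\ge I(X;Z)\ge N/2-N^{1-\rho}-2.\tag{11}$$
Slack is additive over consecutive intervals. Since $\mathsf E\nu(-1,N)=N/2$, its total satisfies
$$\mathsf EF(-1,N)\le N^{1-\rho}+2.\tag{12}$$

*Step 1: few marked outputs are in progress at once.* Fix $i$ and write $\Pi=\Pi_i$. For $x\in[0,1]^\Pi$, let $f(x)=H(U_S|U^i,S)$, where $S$ contains each $j\in\Pi$ independently with probability $x_j$. Then
$$\frac{\partial f}{\partial x_j}=H(U_j\mid U^i,U_{S\setminus\{j\}},S)\in[0,1],$$
and this derivative is nonincreasing in $x$. Denote its value at $x=y$ by $1-\lambda_j$. It follows that
$$f(z)\le f(\max(y,z))\le f(y)+\sum_{j\in\Pi}(z_j-y_j)^+(1-\lambda_j).\tag{13}$$

Applying the kernels to $Z$ gives $U^N+E^N$, where $E^N$ is the transformed noise. The entropy of $E_j$ given the earlier noise bits of its kernel is $1-z_j$. Let $\mathcal L$ be the set of outputs that are neither read nor pending. We have
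$$H(Z)\le H(U^i)+H(E^i)+H(U_\Pi+E_\Pi\mid U^i,E^i)+|\mathcal L|.$$
Given $E^i$, the bits of $E_\Pi$ are independent and define symmetric channels of average capacities $z_j$. Subtract $H(E^N)$ and apply the replacement rule to obtain
$$I(X;Z)\le H(U^i)+f(z)+\sum_{j\in\mathcal L}z_j.\tag{14}$$
On the other hand, (10) for the interval $(-1,i)$ gives
$$H(U^i)+f(y)=\mathsf E\Phi_i\le\sum_{j\notin\mathcal L}y_j+2.\tag{15}$$

Combining (11) with (13)–(15) yields
$$\sum_{j\le i}(z_j-y_j)+\sum_{j\in\Pi}\min(z_j-y_j,0)+\sum_{j\in\Pi}(z_j-y_j)^+\lambda_j\le N^{1-\rho}+4.$$
An unfinished kernel with $r$ outputs read contributes $\min(\Delta(r),\Delta(r+1))\ge0$ to the first two sums. A finished kernel contributes zero. By Proposition 6,
$$\sum_{j\in\Pi_i,\ j\text{ marked}}\lambda_j\le a:=\bigl\lceil10\cdot2^\ell(N^{1-\rho}+4)\bigr\rceil=N^{1-\rho+o(1)}.\tag{16}$$

*Step 2: each phase uses much of the slack.* Divide steps $1,\dots,N$ into consecutive *phases*, each reading exactly $2a$ marked outputs, and a remainder. There are $N^{\rho-o(1)}$ phases. Fix a phase $(i,i')$ and put
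$$t=\sqrt{N^\pi/(16a)}\le1.$$
In each of the $2a$ kernels whose marked output is read in this phase, move probability $t2^{-\ell}$ from the pattern with no erasures to the pattern with all bits erased.

Each change has $\chi^2$-divergence at most $2t^2$. By the Cauchy–Schwarz inequality, the error probability under the new law is at most
$$\bigl(2^{-N^\pi}e^{4at^2}\bigr)^{1/2}\le1/N.$$
So (10) holds for the new law.

Make these changes one kernel at a time. Changing a kernel's pattern from no erasures to all erasures has two effects on $F(i,i')$.

- The term $\nu(i,i')-\Phi_{i'}$ decreases by at least the number of its outputs that both become pending and are read within the phase. This is because only its output pending after step $i'$, if there is one, affects $\Phi_{i'}$, and by at most one bit.
- The term $\Phi_i$ decreases by $H(U_j|U^i,U_{S_i\setminus\{j\}})$, where $j$ is its output pending after step $i$. Earlier changes only make $S_i$ stochastically smaller, so the expected decrease is at least $1-\lambda_j$.

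If the marked output is not pending after step $i$, the first decrease is at least $1$. If it is pending, we use the second decrease. By (16), the changes together lower $\mathsf EF(i,i')$ by at least $t2^{-\ell}(2a-a)$. Under the original law, therefore,
$$\mathsf EF(i,i')\ge at2^{-\ell}-2=N^{(1-\rho+\pi)/2-o(1)}.$$

Sum over the phases, use (10) for step $0$ and for the remainder, and compare with (12). This gives
$$\rho+\frac{1-\rho+\pi}2\le1-\rho,$$
that is, $\pi+3\rho\le1$. This is a contradiction. ∎

## VI. Discussion

Theorems 1 and 2 determine the tradeoff between gap and error probability for SC-decoded polar codes on networks, apart from the boundary $\pi+3\rho=1$. A second receiver can raise the scaling exponent from two to three. Further receivers and senders do not raise it again. Theorem 1 also allows any error exponent $\pi<1$, compared with $\beta<1/2$ in [1].

The result is asymptotic, and its constants are large. Its complexity of $N^{1+o(1)}$ is somewhat above the $O(N\log N)$ of standard polar codes. The code is selected from a random ensemble, and each receiver's lags are fixed in advance from its channel. We have not bounded the cost of this preprocessing.

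The converse concerns SC decoding in a fixed order. It does not cover decoders that choose their order adaptively, or that use Gaussian elimination on the erasure channel. We leave open whether some other polynomial-time decoder can attain $\pi+2\rho<1$ on all networks.
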